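\documentclass[10pt]{amsart}
\title{A short proof that the critical height is a moduli height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Lat}{\mathsf{L}}
\newcommand{\hcrit}{\hat{h}_{\mathrm{crit}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
Ingram proved Silverman's conjecture that, away from the flexible Latt\`es maps, the critical height is commensurate with any ample Weil height on the moduli space of rational functions of degree $d\geq 2$. We give a short proof which uses no non-archimedean dynamics and no Green's functions. A single estimate over $\CC$ forces a polynomial identity, and this identity handles all places at once.
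\end{abstract}
\maketitle

Let $f(z)\in\Qbar(z)$ have degree $d\geq 2$, and let $h$ be the absolute logarithmic Weil height. The canonical height $\hat{h}_f=\lim_{n\to\infty} d^{-n}h\circ f^n$ is non-negative, satisfies $\hat{h}_f\circ f=d\hat{h}_f$, and vanishes exactly at the preperiodic points of $f$ \cite[\S3.4]{ads}. Summing it over the $2d-2$ critical points, which we always count with multiplicity, gives Silverman's \emph{critical height}
\[\hcrit(f)=\sum_{\zeta\in\Crit(f)}\hat{h}_f(\zeta).\]
This depends only on the class of $f$ in the moduli space $\M_d$ of rational functions up to conjugacy, and its zeros are the post-critically finite (PCF) classes.

The flexible Latt\`es maps \cite[\S6.5]{ads} are PCF and sweep out curves in $\M_d$, so they must be left out of any comparison between $\hcrit$ and an ample height. Silverman conjectured that nothing else need be left out \cite[Conjecture~6.29]{barbados}, and Ingram proved this. Our purpose is to give a simpler proof.

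\begin{theorem}[Ingram \cite{ingram}]\label{th:main}
Let $d\geq 2$, and let $h_{\M_d}$ be an ample Weil height on $\M_d$. There are constants $c_1, c_2, c_3, c_4>0$ such that every $f\in\M_d(\Qbar)$ which is not a flexible Latt\`es map satisfies
\[c_1h_{\M_d}(f)-c_2\leq \hcrit(f)\leq c_3h_{\M_d}(f)+c_4.\]
\end{theorem}

The upper bound is due to Silverman \cite[Theorem~6.31]{barbados}. The lower bound implies the earlier theorem of Benedetto, Ingram, Jones, and Levy \cite{bijl} that the remaining PCF classes have bounded height. The main work in \cite{bijl} is to show, by analysis on the Berkovich line, that a sufficiently attracting $p$-adic fixed point attracts a critical orbit (see Rivera-Letelier \cite{rl} for recent sharper results). Ingram's proof takes this as input, turns it into estimates for Arakelov--Green's functions at each place, and adds these up. Gauthier, Okuyama, and Vigny \cite{gov} gave a second proof, with more information about the constants, based on an approximation of the Lyapunov exponent at each place. It relies on both complex and non-archimedean potential theory.

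We keep the outline of Ingram's argument. One first shows that the multiplier $\lambda$ of any fixed point satisfies
\begin{equation}\label{eq:outline}
kh(\lambda)\leq d^k\hcrit(f)+A_dh_{\M_d}(f)+O_{d,k}(1)
\end{equation}
for all $k\geq 1$, with $A_d$ independent of $k$. Next, as in \cite{bijl, ingram}, McMullen's theorem on multipliers \cite{mcmullen} bounds $h_{\M_d}(f)$ in terms of the heights of the multipliers of a few iterates of $f$. For large $k$, the left side of \eqref{eq:outline} then absorbs the term $A_dh_{\M_d}(f)$.

The simplification is in the proof of \eqref{eq:outline}, which is where all of the local analysis in \cite{ingram} is spent. We deduce it from the following inequality between ordinary Weil heights, whose error term does not involve $f$.

\begin{theorem}\label{th:mult}
For $d\geq 2$ and $k\geq 1$ there is a constant $C(d,k)$ such that, if $f(z)\in\Qbar(z)$ has degree $d$ and
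\begin{equation}\label{eq:normal}
f(1)=\infty,\qquad f(\infty)=0,\qquad f(0)=0,
\end{equation}
then $\lambda=f'(0)$ satisfies
\[kh(\lambda)\leq\sum_{\zeta\in\Crit(f)}h(f^k(\zeta))+C(d,k).\]
\end{theorem}

To prove this, we consider the point with coordinates $\lambda^k$ and $\lambda^k/f^k(\zeta)$, for $\zeta\in\Crit(f)$. By Koebe's theorem, it stays away from the origin as $f$ ranges over all \emph{complex} maps satisfying \eqref{eq:normal}. These points form a constructible set, so even their Zariski closure misses the origin. A polynomial identity certifies this, and the same identity keeps the algebraic points away from the origin in every absolute value. The tools here are classical. What appears to be new is that they can replace the $p$-adic theory.

Section~\ref{sec:local} contains the proof of Theorem~\ref{th:mult}, and Section~\ref{sec:global} deduces Theorem~\ref{th:main}. Apart from textbook facts, the only result that we use without proof is McMullen's.

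\section{Estimates at a fixed point}\label{sec:local}

We regard $\Qbar$ as a subfield of $\CC$, and write $D(s)=\{z\in\CC:|z|<s\}$. The coefficients of a rational function of degree $d$ give a point of an open subvariety $\Hom_d\subseteq\PP^{2d+1}$, and we let $X_d\subseteq\Hom_d$ be the closed subvariety defined by \eqref{eq:normal}.

Our only analytic lemma is a quantitative form of Fatou's theorem that an attracting fixed point attracts a critical point. It rests on Koebe's theorem \cite[Theorem~14.14]{rudin}: the image of an injective holomorphic map $\varphi:D(s)\to\CC$ with $\varphi(0)=0$ contains $D(s|\varphi'(0)|/4)$. Applying this to an inverse branch is the method of Smale's mean value inequality \cite{smale} (see \cite{crane} for rational functions), and Ingram argues similarly at the archimedean places.

\begin{lemma}\label{lem:koebe}
Let $f\in X_d(\CC)$, and suppose that $\lambda=f'(0)$ satisfies $0<|\lambda|<\frac14$. Then $f$ has a critical point $\zeta$ such that
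\[0<|f^k(\zeta)|\leq(4|\lambda|)^k\qquad\text{for all }k\geq 1.\]
\end{lemma}

\begin{proof}
Put $t=4|\lambda|<1$. Let $r$ be the least modulus of a critical value of $f$ in $\CC\setminus\{0\}$, or $r=\infty$ if there is none. Then $f$ is an unbranched covering over $D(r)\setminus\{0\}$. The local inverse of $f$ fixing $0$ is a section of this covering over a small punctured disk. Since that punctured disk carries the whole fundamental group of $D(r)\setminus\{0\}$, the section extends, and we obtain a holomorphic map $\varphi:D(r)\to\PP^1(\CC)$ with
\[f(\varphi(w))=w,\qquad\varphi(0)=0,\qquad\varphi'(0)=\lambda^{-1}.\]
This map is injective. It omits $1$ because $f(1)=\infty$, and it omits $\infty$ because $\varphi(w)=\infty$ would force $w=f(\infty)=0$. So Koebe's theorem gives
\begin{equation}\label{eq:koebe}
D(s/t)\subseteq\varphi(D(s))\qquad\text{for all real $s$ with }0<s\leq r.
\end{equation}
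As $1$ is omitted, we have $r\leq t$. In particular $r$ is finite, and there is a critical point $\zeta$ with $|f(\zeta)|=r$.

Now let $0<|z|\leq r$. For any $s$ with $t|z|<s\leq r$, we see from \eqref{eq:koebe} that $z=\varphi(w)$ with $0<|w|<s$, and necessarily $w=f(z)$. Hence $0<|f(z)|\leq t|z|$. Starting from $z=f(\zeta)$, induction gives $0<|f^k(\zeta)|\leq t^{k-1}r\leq t^k$.
\end{proof}

We pass from $\CC$ to heights by way of constructible sets, that is, finite unions of Zariski locally closed sets. Two standard facts are needed. The image of a constructible set under a morphism is constructible (Chevalley's theorem \cite[\S I.8]{mumford}), and the Zariski closure of a constructible subset of $\CC^n$ equals its Euclidean closure \cite[\S I.10]{mumford}. Given the latter, the next lemma is a case of the familiar fact that projecting a projective variety from a point outside it changes heights by a bounded amount \cite[\S B.2]{hs}.

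\begin{lemma}\label{lem:transfer}
Let $Z\subseteq\CC^{m+1}$ be a constructible set disjoint from some Euclidean neighbourhood of the origin. Then there is a constant $C$ such that
\[h([1:x_0:\cdots:x_m])\leq h([x_0:\cdots:x_m])+C\]
for all $x=(x_0,\dots,x_m)\in Z\cap\Qbar^{m+1}$.
\end{lemma}

\begin{proof}
We may assume that $Z$ has an algebraic point. The origin is not in the Zariski closure of $Z$, so some polynomial vanishes on $Z$ and equals $1$ at the origin. Write it as $1-Q$, where $Q$ has no constant term. Then
\begin{equation}\label{eq:identity}
Q(x)=1\qquad\text{for all }x\in Z\cap\Qbar^{m+1}.
\end{equation}
This remains true if we apply to the coefficients of $Q$ a $\Qbar$-linear map $\CC\to\Qbar$ sending $1$ to $1$. We may therefore assume that these coefficients $q_1,\dots,q_T$ are algebraic.

Given $x$, let $v$ be any place of a number field $K$ containing the $x_i$ and the $q_j$, with $|\cdot|_v$ extending a standard absolute value on $\QQ$. Put
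\[\|x\|_v=\max_i|x_i|_v,\qquad C_v=\max\{1,|T|_v\}\cdot\max\{1,|q_1|_v,\dots,|q_T|_v\}.\]
If $\|x\|_v\leq 1$, then each non-constant monomial in $x$ has absolute value at most $\|x\|_v$, and so \eqref{eq:identity} gives $1\leq C_v\|x\|_v$. Since $C_v\geq 1$, we have in all cases
\[\max\{1,\|x\|_v\}\leq C_v\|x\|_v.\]
Taking logarithms and summing over $v$ with the weights $[K_v:\QQ_v]/[K:\QQ]$ proves the lemma, with $C=\log T+h([1:q_1:\cdots:q_T])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mult}]
The case $\lambda=0$ is trivial. Let $m=2d-2$, and let $V\subseteq X_d\times(\PP^1)^m$ consist of the tuples $(f,\zeta_1,\dots,\zeta_m)$ such that $\lambda=f'(0)\neq 0$ and the $\zeta_i$ list the critical points of $f$. If $f=[F_1:F_2]$, the latter condition says that the Jacobian determinant of $(F_1,F_2)$ is proportional to the product of linear forms vanishing at $\zeta_1,\dots,\zeta_m$. Thus $V$ is locally closed. Set
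\[u_i=\begin{cases}1/f^k(\zeta_i)&\text{if }f^k(\zeta_i)\notin\{0,\infty\},\\ 0&\text{otherwise,}\end{cases}\]
and define $\Phi:V(\CC)\to\CC^{m+1}$ by
\[\Phi(f,\zeta_1,\dots,\zeta_m)=(\lambda^k,\lambda^ku_1,\dots,\lambda^ku_m).\]
Specifying the set of $i$ for which $f^k(\zeta_i)\in\{0,\infty\}$ divides $V$ into finitely many locally closed pieces, and $\Phi$ is a morphism on each. So the image $Z$ of $\Phi$ is constructible. It depends only on $d$ and $k$.

Every point of $Z$ has a coordinate of modulus at least $4^{-k}$. Indeed, if $|\lambda|\geq\frac14$ then $\lambda^k$ is such a coordinate, and otherwise Lemma~\ref{lem:koebe} provides an $i$ with $|\lambda^ku_i|\geq 4^{-k}$. Hence Lemma~\ref{lem:transfer} applies to $Z$, and at every point of $V(\Qbar)$ we have
\begin{align*}
kh(\lambda)=h(\lambda^k)&\leq h([1:\lambda^k:\lambda^ku_1:\cdots:\lambda^ku_m])\\
&\leq h([1:u_1:\cdots:u_m])+C\leq\sum_{i=1}^mh(u_i)+C.
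\end{align*}
Finally, $h(u_i)=h(f^k(\zeta_i))$ in both cases of the definition of $u_i$.
\end{proof}

\section{Heights on moduli space}\label{sec:global}

From now on all varieties and points are defined over $\Qbar$. We write $\phi\ll\psi$ if $\phi\leq a\psi+b$ for some positive constants $a$ and $b$, and $\phi\asymp\psi$ if also $\psi\ll\phi$. For $f\in\Hom_d$, the height $h(f)$ is taken in $\PP^{2d+1}$. For $x\in\AA^n$, we put $h(x)=h([1:x])$.

The quotient $\M_d=\Hom_d/\PGL_2$ is an affine variety whose points are the conjugacy classes \cite[\S4.4]{ads}. An ample height on it is one attached to an ample line bundle on a projective compactification. Theorem~\ref{th:main} is unaffected if we scale $h_{\M_d}$ or add a bounded function to it, so we may assume that $h_{\M_d}$ is the restriction of $h$ under a locally closed embedding of $\M_d$ in a projective space. We fix such an embedding in each degree, and allow constants to depend on these choices.

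We will use the usual comparison of roots and coefficients \cite[Theorem~VIII.5.9]{aec}: if a nonzero binary form has coefficients $a_0,\dots,a_n$ and roots $P_1,\dots,P_n\in\PP^1$, then
\begin{equation}\label{eq:roots}
\Big|h([a_0:\cdots:a_n])-\sum_{i=1}^nh(P_i)\Big|\leq n\log 2.
\end{equation}
The next two lemmas are also well known, and we include their proofs for completeness. For the first, compare \cite{jhsequi} and \cite[\S2]{ingram}. For the second, compare \cite[Theorem~3.1]{callsilv}.

\begin{lemma}\label{lem:functorial}
Let $F:X\to Y$ be a morphism between locally closed subsets of projective spaces. Then $h\circ F\ll h$ on $X$. If $F$ has finite fibres, then $h\circ F\asymp h$.
\end{lemma}

\begin{proof}
By Noetherian induction, it suffices to take $X$ irreducible and to prove the estimates on a non-empty open subset. So we may assume that $X$ and $F(X)$ lie in standard affine charts, whose coordinates $x=(x_i)$ and $y=(y_j)$ we view as functions on $X$.

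If $F$ has finite fibres, then $\dim\overline{F(X)}=\dim X$, so each $x_i$ is algebraic over $\Qbar(y)$. That is, $\sum_{l=0}^n a_l(y)x_i^l=0$ for some polynomials $a_l$, with $a_n(y)$ not identically zero on $X$. On the open set where $a_n(y)\neq0$, inequality \eqref{eq:roots} gives
\[h(x_i)\leq h([a_0(y):\cdots:a_n(y)])+n\log 2\ll h(y).\]
Hence $h(x)\leq\sum h(x_i)\ll h(y)$ on a non-empty open set. For any $F$, each $y_j$ lies in $\Qbar(x)$, and the same argument with $x$ and $y$ exchanged gives $h(y)\ll h(x)$.
\end{proof}

\begin{lemma}\label{lem:canonical}
For all $f\in\Hom_d$ and $P\in\PP^1$ we have
\[|\hat{h}_f(P)-h(P)|\leq 3h(f)+O_d(1).\]
\end{lemma}

\begin{proof}
Write $f=[F_1(x,y):F_2(x,y)]$, and let $R\neq 0$ be the resultant of $F_1$ and $F_2$. Both $Rx^{2d-1}$ and $Ry^{2d-1}$ can be written as $G_1F_1+G_2F_2$, where the $G_i$ are universal integer polynomials, homogeneous of degree $d-1$ in $x,y$ and of degree $2d-1$ in the coefficients of $f$ \cite[Proposition~2.13]{ads}. Apply the triangle inequality at each place and sum. The product formula removes $R$, leaving
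\[dh(P)\leq h(f(P))+(2d-1)h(f)+O_d(1).\]
The triangle inequality also gives $h(f(P))\leq dh(P)+h(f)+O_d(1)$. Using these bounds in the telescoping series
\[\hat{h}_f(P)-h(P)=\sum_{n\geq 0}d^{-n-1}\big(h(f^{n+1}(P))-dh(f^n(P))\big)\]
proves the claim, since $(2d-1)/(d-1)\leq 3$.
\end{proof}

We next check that nothing is lost by imposing the normalization \eqref{eq:normal}.

\begin{lemma}\label{lem:normal}
If $f\in\Hom_d$ has a fixed point of multiplier $\lambda\neq 0$, then $f$ is conjugate to some $g\in X_d$ with $g'(0)=\lambda$. Moreover, $X_d$ meets every conjugacy class, and $h(g)\asymp h_{\M_d}(g)$ for $g\in X_d$.
\end{lemma}

\begin{proof}
Call the fixed point $\gamma$. Since $f$ is unramified at $\gamma$ and $d\geq 2$, there is a point $\beta\neq\gamma$ with $f(\beta)=\gamma$. Choose $\alpha$ with $f(\alpha)=\beta$. Then $\alpha,\beta,\gamma$ are distinct, and moving them to $1,\infty,0$ gives $g$.

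Every $f$ has a fixed point with nonzero multiplier. Otherwise it would have $d+1$ distinct fixed points, all of multiplier $0$, contradicting the index formula $\sum 1/(1-\lambda)=1$ \cite[Theorem~1.14]{ads}. So $X_d\to\M_d$ is surjective. Its fibres are finite, since a conjugate of $f$ in $X_d$ is determined by a triple with $\alpha\mapsto\beta\mapsto\gamma\mapsto\gamma$ under $f$, and there are finitely many such triples. Now apply Lemma~\ref{lem:functorial}.
\end{proof}

It remains to recall McMullen's theorem. Let $\sigma_n(f)$ be the list of elementary symmetric functions in the multipliers of the $d^n+1$ fixed points of $f^n$, counted with multiplicity. This defines a morphism $\sigma_n:\M_d\to\AA^{d^n+1}$ over $\QQ$ \cite[\S4.5]{ads}. Let $\Lat_d\subseteq\M_d$ be the flexible Latt\`es locus, a closed subvariety defined over $\QQ$.

\begin{theorem}[McMullen {\cite[Corollary~2.3]{mcmullen}}]\label{th:mcmullen}
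For each $d\geq 2$ there is an $N$ such that the restriction of $(\sigma_1,\dots,\sigma_N)$ to $\M_d\setminus\Lat_d$ has finite fibres.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $f\in X_d$ and $k\geq 0$. Applying Lemma~\ref{lem:canonical} to the points $f^k(\zeta)$, and bounding $h(f)$ by Lemma~\ref{lem:normal}, we find a constant $A_d>0$, independent of $k$ and $f$, such that
\begin{equation}\label{eq:compare}
\Big|d^k\hcrit(f)-\sum_{\zeta\in\Crit(f)}h(f^k(\zeta))\Big|\leq A_d\big(h_{\M_d}(f)+1\big).
\end{equation}

The critical points are the roots of the Jacobian determinant, whose coefficients are quadratic forms in those of $f$. So $\sum h(\zeta)\ll h(f)\ll h_{\M_d}(f)$ by \eqref{eq:roots}, and \eqref{eq:compare} with $k=0$ gives $\hcrit(f)\ll h_{\M_d}(f)$. Since $X_d$ meets every conjugacy class, this proves the upper bound.

For $k\geq 1$, Theorem~\ref{th:mult} and \eqref{eq:compare} give \eqref{eq:outline} for $f\in X_d$ and $\lambda=f'(0)$. All terms in \eqref{eq:outline} are invariant under conjugacy. By Lemma~\ref{lem:normal}, it therefore holds for every fixed point of every $f\in\Hom_d$, the case $\lambda=0$ being trivial. This is so in every degree $d\geq 2$.

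Now take $N$ from Theorem~\ref{th:mcmullen}, and let $H(f)$ be the largest height of a multiplier of a fixed point of one of $f,f^2,\dots,f^N$. By Lemma~\ref{lem:functorial} and \eqref{eq:roots}, we have $h_{\M_d}\ll h\circ(\sigma_1,\dots,\sigma_N)\ll H$ on $\M_d\setminus\Lat_d$. So there is an $a>0$ with
\begin{equation}\label{eq:lower}
h_{\M_d}(f)\leq aH(f)+O_d(1)\qquad\text{for }f\notin\Lat_d.
\end{equation}

To bound $H(f)$, we apply \eqref{eq:outline} in degree $d^n$ to $f^n$, for $1\leq n\leq N$. Iteration commutes with conjugation and so induces a morphism $\M_d\to\M_{d^n}$. Hence $h_{\M_{d^n}}(f^n)\ll h_{\M_d}(f)$ by Lemma~\ref{lem:functorial}. Also $\hcrit(f^n)=n\hcrit(f)$. Indeed, $\hat{h}_{f^n}=\hat{h}_f$, and by the chain rule $\Crit(f^n)$ consists, for each $\zeta\in\Crit(f)$ and $0\leq j<n$, of the $d^j$ preimages of $\zeta$ under $f^j$ (with multiplicity), each of canonical height $d^{-j}\hat{h}_f(\zeta)$. We conclude that
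\begin{equation}\label{eq:upper}
kH(f)\leq Nd^{Nk}\hcrit(f)+bh_{\M_d}(f)+O_{d,k}(1)
\end{equation}
for all $k\geq 1$, where $b>0$ is independent of $k$ and $f$.

Together, \eqref{eq:lower} and \eqref{eq:upper} give
\[(k-ab)h_{\M_d}(f)\leq aNd^{Nk}\hcrit(f)+O_{d,k}(1)\qquad\text{for }f\notin\Lat_d.\]
Fixing any integer $k>ab$ proves the lower bound.
\end{proof}

\begin{remark}
Only one value of $k$ is used in the end, and it is chosen without reference to the constants in Theorem~\ref{th:mult}. This is why we need no information about the polynomial $Q$ in Lemma~\ref{lem:transfer} beyond its existence. The price is that $C(d,k)$ is not made explicit. In particular, the argument does not give the explicit $p$-adic thresholds of \cite{bijl, rl}, the numerical bounds for special families in \cite{ingram}, or the constants of \cite{gov}.
\end{remark}

\end{document}
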